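\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A Short Proof of the Existence of\\ Cursed Sequential Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a one-page proof of the theorem of \citet{flp} that every
finite multi-stage game with observed actions has a cursed sequential
equilibrium, whatever the degree of cursedness. The original argument applies
Kakutani's theorem to best-response correspondences in perturbed games. The
proof here applies Brouwer's theorem to an explicit map from a cube of payoffs
to itself. It involves no perturbed game, no correspondence, and no convexity
or closed-graph argument for best responses. Optimality is verified at every
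history against every continuation strategy.
\end{abstract}

\section{Introduction}

In the cursed equilibrium of \citet{er}, players underestimate how much the
actions of others reveal about their private information. \citet{flp},
henceforth FLP, carry this idea over to dynamic games. In their \emph{cursed
sequential equilibrium} ($\chi$-CSE), a player's forecast at each stage puts
weight $\chi$ on the opponents' average behavior and weight $1-\chi$ on their
true, type-dependent behavior. The basic general result of that theory,
Proposition 1 of FLP, is that a $\chi$-CSE always exists.\footnote{Numbering
and comparisons refer to the version of FLP dated April 11, 2023.}

FLP prove it along the lines of \citet{selten} and \citet{kw}. They require
each action to have probability at least $\epsilon$, form a cursed
best-response correspondence for the constrained game, check the hypotheses of
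Kakutani's theorem, and let $\epsilon$ vanish. Most of the work goes into the
correspondence, whose graph is shown to be closed by taking limits of
constrained maxima over continuation strategies. The convexity of its values
and the sequential rationality of the final limit are stated without detail.

The proof in this paper does without the correspondence. Section
\ref{sec:model} recalls the model and records the one fact about cursed payoffs
that is needed: each type of each player faces an ordinary decision tree
(Lemma \ref{lem:tree}). Section \ref{sec:existence} establishes existence. The
unknowns are the values of the actions. Values determine a totally mixed
profile through the logit formula, the profile determines cursed beliefs, and
together they determine new values. This is a continuous map from a cube to
itself, and its fixed points accumulate at an equilibrium as the logit response
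becomes sharp. Section \ref{sec:conclusion} compares the two proofs, and
Appendix \ref{app} contains the complete argument.

The closest earlier work, apart from FLP, is that of \citet{mp95,mp98}. They
obtain logit equilibria from Brouwer's theorem and show that, with correct
beliefs, their limits are sequential equilibria; see also \citet{turocy}, who
computes such limits in logarithmic coordinates. The logit method is theirs,
and at $\chi=0$ the fixed points below are their logit agent quantal response
equilibria. Nor is it new to combine logit choice with cursedness.
\citet{cnp} do so for static auctions, and I recall a quantal version of CSE
being used by Fong, Lin and Palfrey to fit experimental data. The last step of
the proof is the one-shot deviation argument of dynamic programming
\citep{blackwell}, studied for assessments by \citet{hjs} and \citet{perea}.
The contribution here is to show that these tools, joined by Lemma
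\ref{lem:tree}, give a shorter and fully explicit proof for every $\chi$. None
of the results just cited is assumed. The sequential cursed equilibrium of
\citet{cl} is a different concept and is not treated.

\section{The Model}\label{sec:model}

The setting is that of FLP. Section \ref{sec:games} describes the games and
Section \ref{sec:cse} the solution concept.

\subsection{Multi-Stage Games with Observed Actions}\label{sec:games}

There are finitely many players, and player $i$ privately observes a type
$\theta_i$ in a finite set $\Theta_i$. The profile $\theta$ is drawn from a
common prior $\mathcal F$ with full support, so types may be correlated. Play
starts at the empty history $h_\emptyset$ and lasts for $T<\infty$ stages. At a
non-terminal public history $h$, each player $i$ picks an action $a_i$ from a
finite nonempty set $A_i(h)$ that does not depend on types. The choices are
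simultaneous, the profile $a=(a_i,a_{-i})$ is then observed, and the history
becomes $ha$. At a terminal history $z$, player $i$ receives $u_i(z,\theta)$.

A behavioral strategy $\sigma_i$ specifies a distribution
$\sigma_i(\cdot\,|h,\theta_i)$ on $A_i(h)$ for each non-terminal $h$ and each
$\theta_i$. We write
$\sigma_{-i}(a_{-i}|h,\theta_{-i})=\prod_{j\ne i}\sigma_j(a_j|h,\theta_j)$.
A profile is \emph{totally mixed} if all its probabilities are positive.

\subsection{Cursed Sequential Equilibrium}\label{sec:cse}

An \emph{assessment} $(\mu,\sigma)$ consists of a strategy profile $\sigma$ and
a belief $\mu_i(\cdot\,|h,\theta_i)$ about $\theta_{-i}$ for each $i$,
$\theta_i$ and $h$.\footnote{Beliefs at terminal histories are included for
convenience. They do not enter expected payoffs at non-terminal histories, so
they may be discarded at the end.} Assessments form a finite product of
simplices, which is compact. Each formula below concerns one player $i$ and one
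type $\theta_i$, and \emph{the argument $\theta_i$ is suppressed}.

Fix $\chi\in[0,1]$. The opponents' average strategy and player $i$'s cursed
perception of their strategy are
\begin{align}
\bar\sigma_{-i}(a_{-i}|h)
 &=\sum_{\theta_{-i}}\mu_i(\theta_{-i}|h)\,\sigma_{-i}(a_{-i}|h,\theta_{-i}),
 \label{eq:avg}\\
\sigma^\chi_{-i}(a_{-i}|h,\theta_{-i})
 &=\chi\,\bar\sigma_{-i}(a_{-i}|h)+(1-\chi)\,\sigma_{-i}(a_{-i}|h,\theta_{-i}).
 \label{eq:cursed}
\end{align}
Beliefs start at $\mu_i(\cdot\,|h_\emptyset)=\mathcal F(\cdot\,|\theta_i)$ and
are updated by the \emph{$\chi$-cursed Bayes' rule}
\begin{equation}\label{eq:bayes}
\mu_i(\theta_{-i}|ha)=
\frac{\mu_i(\theta_{-i}|h)\,\sigma^\chi_{-i}(a_{-i}|h,\theta_{-i})}
{\sum_{\theta'_{-i}}\mu_i(\theta'_{-i}|h)\,\sigma^\chi_{-i}(a_{-i}|h,\theta'_{-i})}.
\end{equation}
Averaging \eqref{eq:cursed} with the weights $\mu_i(\cdot\,|h)$ shows that the
denominator equals $\bar\sigma_{-i}(a_{-i}|h)$, as FLP also observe. If
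$\sigma$ is totally mixed, this number is positive by \eqref{eq:avg}. By
induction on the length of $h$, the rule therefore assigns to each totally
mixed $\sigma$ a unique belief system $\mu[\sigma]$, which is continuous in
$\sigma$. Let $\Psi^\chi$ be the set of these pairs $(\mu[\sigma],\sigma)$.

\begin{definition}
The \emph{$\chi$-consistent} assessments are the limits of sequences in
$\Psi^\chi$.
\end{definition}

Given an assessment, suppose type $\theta_i$ follows a behavioral strategy
$\tau$ and expects the others to follow $\sigma^\chi_{-i}$. Her perceived
payoff against $\theta_{-i}$ is $W(\tau|z,\theta_{-i})=u_i(z,\theta)$ at a
terminal history $z$, and otherwise
\begin{equation}\label{eq:W}
W(\tau|h,\theta_{-i})=\sum_a\tau(a_i|h)\,
\sigma^\chi_{-i}(a_{-i}|h,\theta_{-i})\,W(\tau|ha,\theta_{-i}).
\end{equation}
Her expected payoff at any history $h$ is
\[
U(\tau|h)=\sum_{\theta_{-i}}\mu_i(\theta_{-i}|h)\,W(\tau|h,\theta_{-i}).
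\]
Expanding \eqref{eq:W} into a sum over terminal histories shows that
$U(\sigma_i|h)$ is the quantity FLP denote by
$\mathbb Eu_i(\sigma|h,\theta_i)$.

\begin{definition}\label{def:cse}
A \emph{$\chi$-CSE} is a $\chi$-consistent assessment $(\mu,\sigma)$ such that
$U(\tau|h)\le U(\sigma_i|h)$ for every player $i$, type $\theta_i$,
non-terminal history $h$ and behavioral strategy $\tau$.
\end{definition}

The deviation $\tau$ may differ from $\sigma_i$ at $h$ and at all later
histories. Deviations at $h$ alone are a special case.

A cursed player is wrong about her opponents, but she updates with the same
wrong model that she uses to forecast. The next lemma expresses this. She acts
as if she were alone in a decision tree in which chance picks $a_{-i}$ with
probability $\bar\sigma_{-i}(a_{-i}|h)$.

\begin{lemma}\label{lem:tree}
If $(\mu,\sigma)$ is $\chi$-consistent, then for all $i$, $\theta_i$, $\tau$
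and non-terminal $h$,
\[
U(\tau|h)=\sum_a\tau(a_i|h)\,\bar\sigma_{-i}(a_{-i}|h)\,U(\tau|ha).
\]
\end{lemma}

\begin{proof}
Given in Appendix \ref{app}.
\end{proof}

\section{Existence of $\chi$-CSE}\label{sec:existence}

The only outside result we use is Brouwer's theorem: a continuous map from a
nonempty compact convex subset of $\mathbb R^d$ to itself has a fixed point.

\begin{proposition}[FLP, Proposition 1]\label{prop:main}
Let $\Gamma$ be a finite multi-stage game with observed actions, and let
$\chi\in[0,1]$. Then $\Gamma$ has a $\chi$-CSE.
\end{proposition}

The proof, in Appendix \ref{app}, has three steps. Brouwer's theorem gives, for
each $k$, an assessment in $\Psi^\chi$ in which an action of value $Q$ is played
with probability proportional to $e^{kQ}$. A limit point of these assessments
is $\chi$-consistent and uses only actions of highest value. Lemma
\ref{lem:tree} and backward induction then exclude all profitable deviations.

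Taking values as the unknowns is what removes the need for perturbed games.
Every vector of values produces a totally mixed profile, so cursed beliefs are
defined and continuous on the whole cube, boundary included. Values are
averages of payoffs, so they never leave the cube.

\section{Concluding Remarks}\label{sec:conclusion}

Table \ref{tab} sets the two proofs side by side. Both use a fixed point and a
convergent subsequence. A fixed-point argument is to be expected, since with
one stage and one type per player Proposition \ref{prop:main} is Nash's
existence theorem. The saving is that no optimization problem has to be
analyzed in order to obtain the fixed point.

\begin{table}[htbp]
\centering\small
\caption{The Two Existence Proofs}\label{tab}
\begin{tabular}{lll}
\toprule
 & FLP & This paper\\
\midrule
Domain & $\epsilon$-constrained strategies & one cube of payoffs\\
Map & best-response correspondence & explicit function\\
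Fixed-point theorem & Kakutani & Brouwer\\
To be checked & nonempty convex values, closed graph & continuity\\
Optimality of the limit & stated without detail & Steps 2 and 3\\
\bottomrule
\end{tabular}
\end{table}

The proof never compares the weight $\chi$ across players, types or histories.
It therefore applies word for word when \eqref{eq:cursed} uses arbitrary
weights $\chi_i(h,\theta_i)\in[0,1]$. This includes the case of unequally
cursed players, which FLP mention as an extension.

\appendix
\section{Proofs for Sections \ref{sec:model} and \ref{sec:existence}}\label{app}

\subsection*{Proof of Lemma \ref{lem:tree}}

On $\Psi^\chi$, clearing the denominator in \eqref{eq:bayes} gives
\[
\mu_i(\theta_{-i}|h)\,\sigma^\chi_{-i}(a_{-i}|h,\theta_{-i})
=\bar\sigma_{-i}(a_{-i}|h)\,\mu_i(\theta_{-i}|ha).
\]
Both sides are polynomials in $(\mu,\sigma)$, so the identity holds at every
$\chi$-consistent assessment, on and off the path of play. Multiply
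\eqref{eq:W} by $\mu_i(\theta_{-i}|h)$, substitute this identity, and sum over
$\theta_{-i}$. $\blacksquare$

\subsection*{Proof of Proposition \ref{prop:main}}

Choose $M$ with $|u_i|\le M$ for all $i$. For any assessment, define the
\emph{value} of action $a_i$ to type $\theta_i$ at a non-terminal history $h$
by
\[
Q(a_i|h)=\sum_{a_{-i}}\bar\sigma_{-i}(a_{-i}|h)\,U(\sigma_i|ha).
\]
This is a polynomial in $(\mu,\sigma)$ and an average of payoffs. So the vector
$Q$ of all values is continuous in the assessment and lies in the cube
$X=[-M,M]^D$, where $D$ is the finite set of all tuples $(i,\theta_i,h,a_i)$.

\medskip\noindent\textbf{Step 1: A fixed point.}
Fix a positive integer $k$. To $x\in X$ associate the totally mixed profile
\[
\sigma_i(a_i|h,\theta_i)=
\frac{e^{k\,x(i,\theta_i,h,a_i)}}{\sum_{b\in A_i(h)}e^{k\,x(i,\theta_i,h,b)}},
\]
and then the vector $Q$ of values at $(\mu[\sigma],\sigma)$. The map
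$x\mapsto Q$ is continuous from $X$ to $X$, so Brouwer's theorem gives a fixed
point. The corresponding assessment $(\mu^k,\sigma^k)\in\Psi^\chi$ and its
values $Q^k$ satisfy, for all $i$, $\theta_i$, $h$ and $a_i,b\in A_i(h)$,
\begin{equation}\label{eq:logit}
\sigma^k_i(a_i|h)\le e^{k[Q^k(a_i|h)-Q^k(b|h)]}.
\end{equation}

\noindent\textbf{Step 2: The limit.}
By compactness, $(\mu^k,\sigma^k)$ converges along a subsequence to some
$(\mu,\sigma)$, which is $\chi$-consistent by definition. Along the same
subsequence, $Q^k$ converges to the vector $Q$ of values at $(\mu,\sigma)$. If
$Q(a_i|h)<Q(b|h)$, the right side of \eqref{eq:logit} tends to zero, so
$\sigma_i(a_i|h)=0$. Thus $\sigma_i(\cdot\,|h)$ is supported on the maximizers
of $Q(\cdot\,|h)$.

\medskip\noindent\textbf{Step 3: Backward induction.}
At the assessment $(\mu,\sigma)$, fix $i$, $\theta_i$ and any behavioral
strategy $\tau$. We show that $U(\tau|h)\le U(\sigma_i|h)$ for all $h$. At a
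terminal history the two sides are equal. If $h$ is non-terminal and the
inequality holds at every $ha$, then
\[
U(\tau|h)\;\le\;\sum_{a_i}\tau(a_i|h)\,Q(a_i|h)
\;\le\;\sum_{a_i}\sigma_i(a_i|h)\,Q(a_i|h)\;=\;U(\sigma_i|h).
\]
The first inequality uses Lemma \ref{lem:tree} and the induction hypothesis,
the second uses Step 2, and the equality is Lemma \ref{lem:tree} for
$\sigma_i$. Hence $(\mu,\sigma)$ is a $\chi$-CSE. $\blacksquare$

\end{document}
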